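\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{Thm}{Theorem}
\newtheorem*{MainRes}{Main Result}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Def}{Definition}
\theoremstyle{definition}
\newtheorem{Exa}{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\cir}{\mathord{\bigcirc}}
\newcommand{\Push}{\textit{Push}}
\newcommand{\Merge}{\textit{Merge}}
\newcommand{\Pop}{\textit{Pop}}
\newcommand{\Cand}{\textit{Cand}}
\newcommand{\InTop}{\textit{InTop}}
\newcommand{\Find}{\textit{Find}}
\newcommand{\holder}{\textit{holder}}
\newcommand{\first}{\textit{first}}
\newcommand{\rSt}{\textit{rSt}}
\newcommand{\ax}{\mathrm{ax}}
\newcommand{\Nin}{N^{\mathrm{in}}}
\newcommand{\Nout}{N^{\mathrm{out}}}

\title{Safe-Alternating DFS and SCCs in Linear Time\\ on Pointer Machines}
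\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an alternating graph each vertex belongs to one of two players, and its owner chooses the next arc of a play. Comin and Rizzi extended depth-first search and the decomposition into strongly-connected components to these graphs. Their algorithms take linear time on a random-access machine. On a pointer machine they lose an inverse-Ackermann factor, and Comin and Rizzi asked whether the loss can be avoided.

We show that it can. The safe-alternating depth-first search and the full decomposition into safe-alternating strongly-connected components can both be computed in deterministic $O(n+m)$ time on a pointer machine, for a graph with $n$ vertices and $m$ arcs. This holds even if the machine has no arithmetic.

The main tool is an on-line set-union structure for unions that arrive in post-order. It answers queries on arbitrary elements in constant worst-case time and performs unions in constant amortized time. Each element points to one row and one column of a grid, and each set is recognized either by its rows or by its columns.

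It follows that Update Games can be decided, and the terminal components of a directed hypergraph can be found, in linear time in the same model.
\end{abstract}

\section{Introduction}

Alternation~\cite{CKS81} turns graph reachability into a game. The vertices of a directed graph are divided between Player~$\square$ and Player~$\cir$, and a target is reachable if Player~$\square$ can force a visit to it. A single target can be handled in linear time by a backward search. Questions about all targets at once are harder. The basic example is the \emph{Update Game}, in which Player~$\square$ must visit every vertex infinitely often. Dinneen and Khoussainov~\cite{DK00} decided it in $O(nm)$ time on graphs with $n$ vertices and $m$ arcs.

Comin and Rizzi~\cite{CR} carried Tarjan's approach to strong connectivity~\cite{Tar72} over to this setting. They defined the \emph{safe-alternating strongly-connected components} (safe-$\alpha$SCCs): the maximal sets within which Player~$\square$ can force the play from any vertex to any other. They computed them by a variant of their \emph{safe-alternating depth-first search} ($\alpha$DFS). Earlier, Allamigeon~\cite{All14} had used a closely related search to find the terminal strongly-connected components of a directed hypergraph of size $N$ in $O(N\alpha(n))$ time, where $\alpha$ is the inverse Ackermann function. A different approach to Update Games, through incremental strong connectivity, is due to Liang et al.~\cite{LKTX23}.

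The costly step in the search of~\cite{CR} is to attach a vertex of Player~$\cir$ to the lowest common ancestor (LCA) of its out-neighbours. This is done with a set-union structure. On a random-access machine (RAM), the table-lookup method of Gabow and Tarjan~\cite{GT85} gives total time $O(n+m)$. On a pointer machine, the bound proved in~\cite{CR} is $O(n+m\alpha(m,n))$, using~\cite{Tar75}. Comin and Rizzi asked whether linear time is possible there too. They pointed out that their unions arrive in post-order, and proposed this special case for study.

The standard tools do not answer the question. For unrestricted unions, the Ackermann factor is necessary on pointer machines~\cite{Tar79,LaP96}. Buchsbaum et al.~\cite{BGKRTW08} compute LCAs in linear time on a pointer machine, but they need the tree and all queries in advance. In the $\alpha$DFS, each answer determines how the tree continues to grow.

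\subsection{Results and Organization}

\begin{MainRes}
Let $\A$ be an alternating graph with $n$ vertices and $m$ arcs. The output of the $\alpha$DFS of~\cite{CR} on $\A$, and the decomposition of $\A$ into safe-$\alpha$SCCs, can be computed deterministically in $O(n+m)$ time and space on a pointer machine. The machine needs no arithmetic and no comparisons other than equality tests.
\end{MainRes}

This rests on a solution of the post-order set-union problem. Consider a stack of disjoint non-empty sets $S_1,\dots,S_k$, with $S_k$ on top. It starts empty and is changed by three updates:
\begin{itemize}[nosep]
\item $\Push(e)$ puts the set $\{e\}$ on top, for a new element $e$;
\item $\Merge()$ replaces the two highest sets by their union;
\item $\Pop()$ discards the top set and its elements.
\end{itemize}
For any element $e$ currently on the stack, say $e\in S_i$, there are three queries:
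\begin{itemize}[nosep]
\item $\Cand(e)$ returns an unordered collection consisting of $S_i$ and at most one set $S_j$ with $j>i$;
\item $\InTop(e)$ tells whether $i=k$;
\item $\Find(e)$ returns $S_i$.
\end{itemize}

\begin{Thm}\label{thm:union}
On a pointer machine without arithmetic, any on-line sequence of updates containing $n$ calls to $\Push$ can be performed in $O(n)$ total time and space, so that $\Cand$ and $\InTop$ take $O(1)$ worst-case time. If elements are given increasing timestamps when pushed, then $\Find$ takes $O(1)$ worst-case time plus at most one comparison of timestamps.
\end{Thm}

With timestamps, this structure directly replaces the disjoint-set forest in the algorithms of~\cite{CR}. To dispense with numbers altogether, we show that $\Cand$ and $\InTop$ are enough. Two applications follow.

\begin{Cor}\label{cor:ug}
The winner of an Update Game can be determined in $O(n+m)$ time on a pointer machine.
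\end{Cor}

\begin{Cor}\label{cor:hyper}
The terminal strongly-connected components of a directed hypergraph of size $N$ can be found in $O(N)$ time on a pointer machine.
\end{Cor}

Section~\ref{sec:scc} characterizes the components and derives the corollaries from the Main Result. Section~\ref{sec:union} proves Theorem~\ref{thm:union}. The two halves of the Main Result are Theorem~\ref{thm:dfs} in Section~\ref{sec:dfs} and Theorem~\ref{thm:scc} in Section~\ref{sec:algo}. The correctness proof for the latter is in Appendix~\ref{app}.

\subsection{Notation and Preliminaries}

An \emph{alternating graph} $\A=(V,A,\langle V_\square,V_{\cir}\rangle)$ is a finite simple directed graph whose vertices are partitioned into \emph{squares} $V_\square$ and \emph{circles} $V_{\cir}$. The in-neighbours and out-neighbours of $v$ form the sets $\Nin(v)$ and $\Nout(v)$. In a \emph{play}, the owner of the current vertex moves to one of its out-neighbours. If there is none, the play ends. A \emph{strategy} chooses a player's moves as a function of the play so far. In a rooted forest, every vertex counts as its own ancestor.

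A \emph{pointer machine} has a constant number of registers and a memory made of records. Each record holds a constant number of pointers and bits. In one step the machine can create a record, read or write a field of a record that a register points to, or test two pointers or bits for equality. This is essentially the model of Sch\"onhage~\cite{Sch80}. Tarjan's model~\cite{Tar79} also allows operations on numbers, so our bounds hold there as well. Graphs are given by linked adjacency lists, from which the lists $\Nin(v)$ can be built in linear time.

\section{Safe-Alternating Strongly-Connected Components}\label{sec:scc}

\begin{Def}[\cite{CR}]
A non-empty set $U\subseteq V$ is \emph{safe-$\alpha$sc} if, for all $u,v\in U$, Player~$\square$ has a strategy under which every play from $u$ reaches $v$ and stays in $U$ until then. A \emph{safe-$\alpha$SCC} is a maximal safe-$\alpha$sc set.
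\end{Def}

Say that a set $W$ \emph{attracts} a vertex $u$ if either $u$ is a square and $\Nout(u)\cap W\neq\emptyset$, or $u$ is a circle and $\emptyset\neq\Nout(u)\subseteq W$. If $W$ attracts $u$, so does every superset of $W$. Say that $W$ \emph{splits} $U$ if both $U\cap W$ and $U\setminus W$ are non-empty.

The next two lemmas restate facts underlying~\cite{All14,CR,LKTX23} in the form that we need.

\begin{Lem}\label{lem:cut}
A non-empty set $U$ is safe-$\alpha$sc if and only if every non-empty $W\subsetneq U$ attracts some vertex of $U\setminus W$.
\end{Lem}
\begin{proof}
Assume the condition and fix $v\in U$. Starting from $w_1=v$, we can list $U$ as $w_1,w_2,\dots$ so that $\{w_1,\dots,w_{i-1}\}$ attracts $w_i$ for each $i>1$. From a square $w_i\neq v$, Player~$\square$ moves to an earlier vertex of the list. From a circle $w_i\neq v$, the opponent must do the same. So every play from $U$ reaches $v$ inside $U$.

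Conversely, suppose that a non-empty $W\subsetneq U$ attracts no vertex of $U\setminus W$. No square of $U\setminus W$ has an arc into $W$, and each circle of $U\setminus W$ has either no move or a move outside $W$. From a vertex of $U\setminus W$, Player~$\cir$ can therefore prevent the play from entering $W$ before it has left $U$. So $U$ is not safe-$\alpha$sc.
\end{proof}

\begin{Lem}\label{lem:cycle}
\begin{enumerate}[label=(\alph*),nosep]
\item The union of two intersecting safe-$\alpha$sc sets is safe-$\alpha$sc.
\item Let $U_1,\dots,U_r$ be safe-$\alpha$sc and put $U_{r+1}=U_1$. If each $U_i$ attracts a vertex of $U_{i+1}$, then $U_1\cup\dots\cup U_r$ is safe-$\alpha$sc.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $W$ be a non-empty proper subset of the union. If $W$ splits one of the given sets $U_i$, then $W\cap U_i$ attracts a vertex of $U_i\setminus W$ by Lemma~\ref{lem:cut}, and so does $W$. In (a) this case always occurs, since the two sets intersect. If it does not occur in (b), there is an $i$ with $U_i\subseteq W$ and $U_{i+1}\cap W=\emptyset$, and then $W$ attracts a vertex of $U_{i+1}$. Now apply Lemma~\ref{lem:cut} to the union.
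\end{proof}

Singletons are safe-$\alpha$sc, so by (a) the safe-$\alpha$SCCs partition $V$.

\subsection{Applications to Update Games and Directed Hypergraphs}

\begin{proof}[Proof of Corollary~\ref{cor:ug}]
As observed in~\cite{CR}, Player~$\square$ wins exactly when $V$ is safe-$\alpha$sc. Indeed, a winning strategy reaches every vertex from every other. Conversely, if each vertex can be forced from each other one, Player~$\square$ wins by forcing them in a fixed cyclic order. So it suffices to compute the safe-$\alpha$SCCs and test whether there is only one.
\end{proof}

In particular, the Update Games that Horn's algorithm~\cite{Horn08} solves for explicit M\"uller games (see also~\cite{LKTX23}) cost asymptotically the same on a pointer machine as on a RAM.

A \emph{directed hypergraph} has a vertex set and a set of hyperarcs $(T,H)$, where $T$ and $H$ are non-empty sets of vertices. Its size is the number of vertices plus $\sum(|T|+|H|)$. A vertex set $Z$ is \emph{closed} if $T\subseteq Z$ implies $H\subseteq Z$ for every hyperarc. The vertices reachable from $v$ form the least closed set containing $v$. Hence the terminal components of~\cite{All14} are the minimal non-empty closed sets.

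\begin{proof}[Proof of Corollary~\ref{cor:hyper}]
Make each vertex a square. For each hyperarc $a=(T,H)$, add a circle $u_a$ with arcs from $u_a$ to all of $T$ and from all of $H$ to $u_a$. Call a set \emph{saturated} if it attracts no vertex outside itself.

If $Z$ is closed, then $Z^*=Z\cup\{u_{(T,H)}\mid T\subseteq Z\}$ is saturated. If $W$ is non-empty and saturated, then its squares form a non-empty closed set $Z$ with $Z^*\subseteq W$. So $Z\mapsto Z^*$ is a bijection from the minimal non-empty closed sets to the minimal non-empty saturated sets.

The latter are exactly the saturated safe-$\alpha$SCCs. Indeed, by Lemma~\ref{lem:cut}, a non-empty saturated set is minimal if and only if it is safe-$\alpha$sc, and it is never a proper subset of a safe-$\alpha$sc set. Compute the safe-$\alpha$SCCs and give each vertex a pointer to its component. One scan of the lists $\Nout(v)$ then shows which components are saturated.
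\end{proof}

\section{Post-Order Set Union}\label{sec:union}

\subsection{Key Ideas}

In the classical relabelling method for set union~\cite{AHU74}, each element points to its set, and a union rewrites the pointers of the smaller set. Queries take constant time, but the unions take $\Theta(n\log n)$ time in the worst case.

We also rewrite the smaller side, but we rewrite shared intermediate cells. Each element points to two cells, which we regard as its column and its row, and these two pointers never change. A set occupies a rectangle of the resulting grid.

\begin{center}
\fbox{\begin{minipage}{0.92\linewidth}
\textbf{Sharing rule.} A set writes its name either in all columns of its rectangle or in all rows of it. The cells of the other kind may be reused by the sets above it on the stack.
\end{minipage}}
\end{center}

A set can thus be recognized from any of its elements in one of two ways. When two sets merge, their lengths add along one axis and overlap along the other. Provided that no set names an overly long side of its rectangle, the overlap makes the sum of the diagonals drop by a constant fraction of the smaller diagonal. That drop pays for the rewriting.

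\subsection{Description of the Data Structure}

There are two doubly linked lists of \emph{cells}, the axes $X$ and $Y$, which are extended when needed. The grid itself is not stored. Each cell $z$ has a field $\holder[z]$, which is nil or points to the record of a set. Each element $e$ has pointers to cells $x(e)\in X$ and $y(e)\in Y$.

The record of a set $S$ stores its \emph{box}, which consists of one non-empty interval on each axis, given by its end cells. It also stores an axis $\ax(S)\in\{X,Y\}$. The interval of $S$ on $\ax(S)$ is \emph{held}, and the other is \emph{free}. Their numbers of cells are denoted by $h(S)$ and $f(S)$. Finally, the record points to the set below it and to the \emph{root} of $S$, that is, its oldest element. These two fields, and any lists that an application attaches to the sets, are maintained in constant time per update.

The stack $S_1,\dots,S_k$ satisfies four invariants.
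\begin{enumerate}[label=(I\arabic*)]
\item For each $e\in S_i$, the cells $x(e)$ and $y(e)$ lie in the intervals of $S_i$.
\item For $i<k$, on the axis $\ax(S_i)$ the interval of $S_{i+1}$ starts immediately after that of $S_i$ ends. On the other axis the two intervals start at the same cell.
\item Every cell $z$ in the held interval of $S_i$ has $\holder[z]=S_i$. All other cells have holder nil.
\item $h(S_i)\le 2f(S_i)$ for every $i$.
\end{enumerate}
By (I2), on each axis the starting cell of $S_i$ is non-decreasing in $i$. Therefore (I2) alone implies
\begin{equation}\label{eq:avoid}
\text{for $i<j$, neither interval of $S_j$ meets the held interval of $S_i$.}
\end{equation}

\paragraph{Queries.}
$\Cand(e)$ returns the non-nil values among $\holder[x(e)]$ and $\holder[y(e)]$. $\InTop(e)$ tests whether the top set is the only candidate. Given timestamps, $\Find(e)$ returns the candidate whose root is older.

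\begin{Lem}\label{lem:query}
Under (I1)--(I3), the three queries are correct.
\end{Lem}
\begin{proof}
Let $e\in S_i$. By (I1) and (I3), the cell of $e$ on $\ax(S_i)$ has holder $S_i$. Its other cell is not held by $S_i$, and by~\eqref{eq:avoid} it is not held by a lower set. This proves the claim for $\Cand$, and hence for $\InTop$. Lower sets have older roots, which proves it for $\Find$.
\end{proof}

\paragraph{Updates.}
$\Push(e)$ creates a set whose box has one cell on each axis. These cells are the ones prescribed by (I2), or the first cells of the axes if the stack was empty. They become $x(e)$ and $y(e)$. The new set gets axis $X$ and is written into $\holder[x(e)]$.

$\Pop()$ resets the holders in the held interval of the top set to nil and discards that set.

$\Merge()$ acts on $P=S_{k-1}$ and $Q=S_k$. Let $a$ and $c$ be the lengths of their intervals on $\ax(P)$, and let $b$ and $d$ be their lengths on the other axis. By (I2), the smallest box $M$ containing both boxes has the same starting cells as $P$, and its lengths are
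\begin{equation}\label{eq:box}
a+c \qquad\text{and}\qquad \max(b,d).
\end{equation}
Put $\mu=\min(a+b,\,c+d)$. Let $J$ be one of $P,Q$ whose two lengths sum to $\mu$, and let $K$ be the other. The record of $K$ becomes the record of $P\cup Q$, as follows.
\begin{enumerate}[label=(M\arabic*)]
\item Reset the holders in the held interval of $J$ to nil.
\item Enlarge the box of $K$ to $M$, keeping $\ax(K)$. Write $K$ into the cells that were added to its held interval.
\item If now $h(K)>2f(K)$, \emph{turn} $K$: reset its held interval to nil, change $\ax(K)$ to the other axis, and write $K$ into all cells of the new held interval.
\end{enumerate}

\begin{Lem}\label{lem:inv}
Every update preserves (I1)--(I4).
\end{Lem}
\begin{proof}
For $\Pop$ this is immediate. $\Push$ establishes (I1), (I2) and (I4) by construction. By~\eqref{eq:avoid}, the cell that it writes is held by no other set, so (I3) holds too.

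Consider $\Merge$. The box $M$ contains both old boxes, which gives (I1). It starts where the box of $P$ started, and (I2) does not involve the axis of the top set. So (I2) holds whether or not $K$ is turned. Every cell written in (M1)--(M3) lies in an interval of $M$, so by~\eqref{eq:avoid} none is held by $S_1,\dots,S_{k-2}$. This gives (I3). Finally, (M3) either finds $h\le 2f$, or exchanges $h$ and $f$ and leaves $h<f$.
\end{proof}

\begin{Exa}
Push $e_1,\dots,e_7$, and merge whenever the two highest sets have equal size. The first four elements form a box of lengths $4$ and $1$. This set is turned, and its four columns become available again. The final state is:
\[
\begin{array}{r|cccc|c}
 & X_1 & X_2 & X_3 & X_4 & \holder\\ \hline
Y_2 & e_5 & e_6 & e_7 & & \text{nil}\\
Y_1 & e_1 & e_2 & e_3 & e_4 & S_1\\ \hline
\holder & S_2 & S_2 & S_3 & \text{nil} &
\end{array}
\]
Here $\Cand(e_2)=\{S_1,S_2\}$, and the lower candidate is the correct one. After $e_8$ is pushed, the set $\{e_5,\dots,e_8\}$ is formed and turned, so it holds only $Y_2$. Merging it with $S_1$ then changes the holder of a single cell.
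\end{Exa}

\subsection{Complexity}

Let $\|S\|=\sqrt{h(S)^2+f(S)^2}$ be the diagonal of the box of $S$. It is used only in the analysis.

\begin{Lem}\label{lem:drop}
Every $\Merge$ satisfies $\displaystyle \|P\|+\|Q\|-\|P\cup Q\|\ \ge\ \frac{\mu}{20\sqrt2}$.
\end{Lem}
\begin{proof}
Put $p=\|P\|$, $q=\|Q\|$ and $r=\|P\cup Q\|$. A turn does not change $r$. By (I4) we have $a\le 2b$, so $a\le 2p/\sqrt5<9p/10$. Also $c\le q$. By~\eqref{eq:box},
\[
r^2=(a+c)^2+\max(b,d)^2\le p^2+q^2+2ac\le (p+q)^2-\frac{pq}{5}.
\]
In particular $r\le p+q$, and so $p+q+r\le 4\max(p,q)$. Hence
\[
p+q-r=\frac{(p+q)^2-r^2}{p+q+r}\ge\frac{pq}{20\max(p,q)}=\frac{\min(p,q)}{20}.
\]
Finally, $a+b\le\sqrt2\,p$ and $c+d\le\sqrt2\,q$, so $\mu\le\sqrt2\min(p,q)$.
\end{proof}

\begin{Lem}\label{lem:total}
In a sequence of updates with $n$ calls to $\Push$:
\begin{enumerate}[label=(\alph*),nosep]
\item the sum of $\mu$ over all merges is at most $40n$;
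\item the sum of $h(S)$ over all popped sets $S$ is at most $\sqrt2\,n$;
\item the sum of $h(K)+f(K)$ over all turns is at most $120n$.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $\Phi=\sum_i\|S_i\|$. It starts at $0$ and is never negative. A $\Push$ raises it by $\sqrt2$. A $\Merge$ lowers it by at least $\mu/(20\sqrt2)$, and a $\Pop$ lowers it by at least $h(S)$. This proves (a) and (b).

For (c), let $\Psi=\sum_i\max\{0,\,h(S_i)-f(S_i)\}$. It also starts at $0$ and is never negative, and neither $\Push$ nor $\Pop$ raises it. By~\eqref{eq:box}, step (M2) lengthens each interval of $K$ by at most the length of the interval of $J$ on the same axis. So (M1) and (M2) raise $\Psi$ by at most $\mu$. A turn, performed with lengths $h>2f$, lowers $\Psi$ by $h-f>(h+f)/3$. The sum in (c) is therefore at most three times the sum in (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:union}]
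Correctness follows from Lemmas~\ref{lem:query} and~\ref{lem:inv}, and each query follows a constant number of pointers. A $\Push$ takes $O(1)$ time and extends each axis by at most one cell. A $\Pop$ takes $O(h(S))$ time.

We check that $\Merge$ needs no arithmetic. To choose $J$, walk through the two intervals of $P$ and, in lockstep, through the two intervals of $Q$, until one walk ends. This takes $O(\mu)$ steps. The intervals of lengths $b$ and $d$ start at the same cell, so walking from that cell to the first of their end cells identifies the longer one. This takes $O(\min(b,d))=O(\mu)$ steps and determines $M$. Steps (M1) and (M2) write at most $2\mu$ cells.

For the test in (M3), each record keeps the number $2f-h$ in unary, as a sign bit and a linked list of tokens. Adding $1$, subtracting $1$ and testing the sign take constant time. In (M2) we update this number by walking through the cells added to the two intervals of $K$, of which there are at most $\mu$. After a turn we rebuild it in $O(h+f)$ time.

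Thus a $\Merge$ takes $O(\mu)$ time, plus $O(h+f)$ if it turns. By Lemma~\ref{lem:total}, all updates together take $O(n)$ time, and hence $O(n)$ space.
\end{proof}

\section{Safe-Alternating Depth-First Search}\label{sec:dfs}

\subsection{Description of $\alpha$DFS}

We recall the search of~\cite{CR}. It follows arcs backwards and builds a rooted forest. Each vertex $v$ has an initially empty \emph{ready stack} $\rSt[v]$. The main loop calls the following procedure on every square that has not yet been opened.

\medskip\noindent\textbf{Procedure $\textit{Visit}(v)$.}
\begin{enumerate}[nosep]
\item Open $v$.
\item Scan the arcs $(u,v)$ in list order.
\begin{enumerate}[nosep]
\item If $u$ is an unopened square, make it a child of $v$ and call $\textit{Visit}(u)$.
\item If $u$ is a circle, $(u,v)$ is the last of its outgoing arcs to be scanned, and $\Nout(u)$ has an LCA $\gamma$ in the current forest, put $u$ on $\rSt[\gamma]$.
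\end{enumerate}
\item While $\rSt[v]$ is non-empty, remove its top entry $u$, make $u$ a child of $v$ and call $\textit{Visit}(u)$.
\item Close $v$.
\end{enumerate}
\medskip

Circles that are never opened are listed at the end. The output, called an \emph{$\alpha$jungle} in~\cite{CR}, consists of the forest, the order of the opening and closing events, and a classification of the arcs that is read off from the states of their endpoints during the search. On a machine without numbers, the order of events is returned as a linked list.

To recognize the last scanned arc of a circle $u$, advance a pointer along $\Nout(u)$ once per scan. Then everything except the LCA computation in step~2(b) takes $O(n+m)$ time.

\subsection{Computing LCAs by Post-Order Set Union}

A vertex is \emph{active} if it has been opened and not closed. The active vertices are exactly the ancestors of the vertex whose call is running. For a circle $u$, let $\first[u]$ be the head of the first of its outgoing arcs to be scanned.

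\begin{Lem}\label{lem:lca}
When the last outgoing arc of a circle $u$ is scanned, $\Nout(u)$ has an LCA if and only if $\first[u]$ has an active ancestor. In that case the LCA is the nearest active ancestor of $\first[u]$.
\end{Lem}
\begin{proof}
A common ancestor of $\Nout(u)$ is an ancestor of $\first[u]$. It is also an ancestor of the head of the arc being scanned, so it is active. Conversely, an active ancestor of $\first[u]$ was active at the first scan and is active at the last one. So it was active at every scan of an arc leaving $u$, and it is an ancestor of the head of each such arc. The common ancestors of $\Nout(u)$ are thus exactly the active ancestors of $\first[u]$.
\end{proof}

\begin{Thm}\label{thm:dfs}
The output of the $\alpha$DFS, for the given order of the vertex and adjacency lists, can be computed in $O(n+m)$ time on a pointer machine without arithmetic.
\end{Thm}
\begin{proof}
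Call $\Push(v)$ when $v$ is opened. Call $\Merge()$ whenever a recursive call in step~2(a) or step~3 returns. By induction, the stack consists of one set for each completed tree, followed by one set for each active vertex $\gamma$, in order of depth. The set of $\gamma$ has root $\gamma$ and contains the vertices whose nearest active ancestor is $\gamma$.

By Lemma~\ref{lem:lca}, step~2(b) therefore asks for the root of the set containing $\first[u]$, provided that this root is active. With timestamps, one call to $\Find$ supplies it. Without timestamps, we make two changes:
\begin{itemize}[nosep]
\item In step~2(b), when the last outgoing arc of $u$ is scanned, put $u$ on $\rSt[\gamma]$ for the root $\gamma$ of each set in $\Cand(\first[u])$.
\item In step~3, discard a removed entry $u$ unless $\InTop(\first[u])$ holds.
\end{itemize}

Whenever $\rSt[\gamma]$ is read, the top set is the set of $\gamma$. Consider first the entry made for the set containing $\first[u]$. If its root $\gamma$ is active, this is the entry that the original search makes, and it passes the test because the set of $\gamma$ only grows. Otherwise $\gamma$ is the root of a completed tree, and the entry is never read.

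An entry made for the other candidate goes to a root $\gamma'$ that was opened after $\first[u]$. The set of $\gamma'$ contains only descendants of $\gamma'$, so this entry is discarded if it is ever read. Hence the accepted entries, and their order on each ready stack, are those of the original search, and the output is the same.

There are at most $n$ pushes, at most $2n$ entries and $O(n)$ queries. Theorem~\ref{thm:union} gives the time bound.
\end{proof}

\section{Linear-Time Algorithm for Safe-Alternating SCCs}\label{sec:algo}

The decomposition algorithm of~\cite{CR} compares lowlink numbers. To avoid numbers, we use the path-based form of the search for strong components, as presented by Gabow~\cite{Gab00}. Delaying a circle at the set of its earliest out-neighbour follows~\cite{All14,CR}. Abandoning a circle once one of its out-neighbours has been output follows~\cite{CR}.

The sets on the stack are now called \emph{blocks}. A vertex is \emph{new} until it is pushed, and \emph{finished} once its block has been popped. A circle is \emph{spoiled} if one of its out-neighbours is finished; squares are never spoiled.

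Each block $B$ carries the list of its vertices and a list $L(B)$ of \emph{requests}. A request is a pair $(u,w)$ with $w\in\Nout(u)$. A $\Merge$ concatenates the corresponding lists of the two blocks. In this section, $\first[u]$ is the out-neighbour of the circle $u$ that is pushed first.

\medskip\noindent\textbf{Procedure $\textit{Enter}(v)$.} Call $\Push(v)$, giving the new block an empty request list. Then, for each $u\in\Nin(v)$:
\begin{itemize}[nosep]
\item If $u$ is a square, add $(u,v)$ to the list of the top block.
\item If $u$ is a circle, set $\first[u]\leftarrow v$ unless it is already defined. If no out-neighbour of $u$ is still new and $u$ is not spoiled, add a copy of $(u,\first[u])$ to $L(B)$ for each $B\in\Cand(\first[u])$.
\end{itemize}

\medskip\noindent\textbf{Algorithm $\textit{Decompose}(\A)$.} For each vertex $s$ that is still new, call $\textit{Enter}(s)$ and then repeat the following until the stack is empty. Let $T$ be the top block, and let $(u,w)$ be the first request of $L(T)$, if there is one. Apply the first case that fits.
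\begin{enumerate}[label=(D\arabic*),nosep]
\item $L(T)$ is empty. Output $T$, mark its vertices as finished, mark the circles among their in-neighbours as spoiled, and call $\Pop()$.
\item $u$ is finished, or $u$ is spoiled, or $w\notin T$, or $u\in T$. Delete the request.
\item $u$ is new. Call $\textit{Enter}(u)$.
\item $u$ lies in a lower block. Call $\Merge()$ until $u$ is in the top block.
\end{enumerate}
\medskip

Requests are deleted only in (D2). The conditions there are tested from left to right. When the test $w\notin T$ is reached, $w$ is on the stack. For a square $u$, this is because the request lies in the list of the block of $w$. For a circle $u$, it is because $u$ is not spoiled. Likewise $u$ is then either new or on the stack. So both membership tests can be made with $\InTop$.

\begin{Prop}\label{prop:correct}
The sets output by $\textit{Decompose}(\A)$ are exactly the safe-$\alpha$SCCs of $\A$.
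\end{Prop}

The proof is given in Appendix~\ref{app}.

\begin{Thm}\label{thm:scc}
The safe-$\alpha$SCCs of an alternating graph can be computed in $O(n+m)$ time on a pointer machine without arithmetic.
\end{Thm}
\begin{proof}
Each vertex is entered once and finished once, so each list $\Nin(v)$ is scanned twice. The moment at which a circle has no new out-neighbour is detected by advancing a pointer along its out-list, as in Section~\ref{sec:dfs}. At most $2m$ requests are created.

Each iteration pops a block, deletes a request, enters a vertex or performs at least one merge. There are fewer than $n$ merges in all. So the algorithm makes $O(n+m)$ elementary steps and queries, together with a sequence of updates containing $n$ pushes. Apply Theorem~\ref{thm:union} and Proposition~\ref{prop:correct}.
\end{proof}

Theorems~\ref{thm:dfs} and~\ref{thm:scc} together prove the Main Result.

\section{Related and Future Works}

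The lower bounds of Tarjan~\cite{Tar79} and La Poutr\'e~\cite{LaP96} allow unions in any order, so they do not conflict with Theorem~\ref{thm:union}. Our structure uses the stack order in an essential way: a set is turned only while it is on top, when no other set holds any cell of its free interval.

Linear bounds for set union under post-order conditions were proved by Lucas~\cite{Luc90} and by Buchsbaum, Sundar and Tarjan~\cite{BST95}. They analyse path compression and restrict the order of the \emph{finds}. Here the finds are arbitrary, as the $\alpha$DFS requires. The composition rule~\eqref{eq:box}, which places two boxes side by side or one above the other, is familiar from h-v drawings of binary trees~\cite{CDP92}. We know of no earlier use of it for set union.

The off-line LCA problem can be solved by a depth-first traversal with post-order unions. Theorem~\ref{thm:union} therefore also gives a short new proof of the linear pointer-machine bound of~\cite{BGKRTW08} for that problem, without partitioning the tree or sorting small subproblems. The other problems treated in that paper, such as dominators, use more general operations, and we do not know whether the method extends to them. An Ackermann factor also remains in the pointer-machine working-set heap of van der Hoog et al.~\cite{HIRR26}, where the same sharing of cells may be worth trying.

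Our bound for $\Merge$ is amortized, and we leave open whether all operations can take constant worst-case time. We also do not improve the $O(nm)$ bound of~\cite{CR} for alternating components \emph{without} the safety condition. That problem includes computing all strongly-connected components of a directed hypergraph. Allamigeon~\cite{All14} reduced the search for the minimal members of a set family to the latter, which suggests that it is considerably harder.

\section{Conclusion}

Set union with post-order unions takes linear time on a pointer machine, even when the queries are arbitrary and arrive on-line. This settles the pointer-machine question of Comin and Rizzi: safe-alternating depth-first search and safe-alternating strong components, like their counterparts for directed graphs, can be computed in linear time using pointers alone.

\appendix
\section{Proof that \textit{Decompose} is Correct}\label{app}

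\begin{Lem}\label{lem:sound}
Whenever (D3) or (D4) is applied to a request $(u,w)$, the top block $T$ attracts $u$.
\end{Lem}
\begin{proof}
Since (D2) does not apply, $w\in T$. This settles the case of a square $u$. If $u$ is a circle, then $w=\first[u]$, and all out-neighbours of $u$ had been pushed when the request was created. None of them is finished, since $u$ is not spoiled. So they are all on the stack, and each was pushed no earlier than $w$. A vertex pushed later than $w$ never lies in a lower block than $w$. Hence $\Nout(u)\subseteq T$.
\end{proof}

\begin{Lem}\label{lem:complete}
Whenever (D1) is about to be applied, the top block $T$ attracts no unfinished vertex outside $T$.
\end{Lem}
\begin{proof}
Suppose that $T$ attracts an unfinished vertex $u\notin T$. If $u$ is a square, choose $w\in\Nout(u)\cap T$. The call $\textit{Enter}(w)$ put the request $(u,w)$ in the list of the block of $w$.

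If $u$ is a circle, let $w=\first[u]$. All out-neighbours of $u$ lie in $T$, so all have been pushed and none is finished. In particular $w\in T$, and $u$ has never been spoiled. When the last of them was entered, a copy of $(u,w)$ was put in the list of the block of $w$, because that block belongs to $\Cand(w)$.

In both cases this copy stays with the block of $w$ through all merges, unless (D2) deletes it. We check that none of the four conditions of (D2) can have held for it. The vertex $u$ has never been finished or spoiled. The copy is examined only when the block of $w$ is on top. Finally, $u$ has never been in that block, since otherwise it would now lie in $T$. So the copy is still in $L(T)$, contradicting that $L(T)$ is empty.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:correct}]
Let $B_1,\dots,B_k$ be the blocks. We show that the following hold between iterations:
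\begin{enumerate}[label=(\roman*),nosep]
\item every block is safe-$\alpha$sc;
\item for $i<k$, the block $B_i$ attracts a vertex of $B_{i+1}$;
\item every set output so far is a safe-$\alpha$SCC.
\end{enumerate}
They hold initially and are preserved when a vertex is entered on an empty stack. Case (D2) does not affect them. Case (D3) adds a singleton block, and (ii) follows from Lemma~\ref{lem:sound}.

In case (D4), let $u\in B_j$. By Lemma~\ref{lem:sound}, $B_k$ attracts $u$. Together with (i), (ii) and Lemma~\ref{lem:cycle}(b), this shows that the new top block $B_j\cup\dots\cup B_k$ is safe-$\alpha$sc. It contains $B_j$, so (ii) is preserved.

In case (D1), let $C$ be the safe-$\alpha$SCC containing $T$, which exists by (i). By (iii), the previously finished vertices form a union of components, so none of them lies in $C$. If $C\neq T$, then by Lemma~\ref{lem:cut} the block $T$ attracts a vertex of $C\setminus T$. This contradicts Lemma~\ref{lem:complete}. Hence $T=C$, and (iii) is preserved. Removing the top block also preserves (i) and (ii).

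The algorithm halts by the count in the proof of Theorem~\ref{thm:scc}. At that point every vertex has been output exactly once, so the output is the partition of $V$ into safe-$\alpha$SCCs.
\end{proof}

\end{document}
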